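# From rigid links to the Rouse model: large-scale limits of a Brownian $N$-link chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long polymers are usually described by elastic strings, although their bonds are rigid. We justify this description for a freely jointed chain of $N$ rigid links in $\mathbb R^d$, subject to thermal noise and local viscous drag. We prove that its equilibrium fluctuations converge to the Rouse model, and that its longest relaxation time is asymptotic to $\gamma N^2/(d\pi^2)$. The effective drag $\gamma$ is given by a principle of least dissipation. When the drag is anisotropic, $\gamma$ differs from both the averaged drag and the inverse of the averaged mobility. For isotropic drag, we also derive the nonlinear equation governing large deformations in a linear flow, whose tension obeys the inverse Langevin law. The proofs rest on the mechanical structure of the chain, in which dissipation controls one derivative of the contact force.

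**Keywords:** bead–rod chain, $N$-link model, Rouse model, hydrodynamic limit, non-gradient system, energy dissipation.

## 1. Introduction

The bonds of a polymer in solution have almost constant length, yet its slow motion is described by models without constraints. Near equilibrium one uses the Gaussian string of Rouse [21], on which much of polymer dynamics is built [4]. In strong flows one uses springs obeying the inverse Langevin law [3], which is the *static* force–extension relation of a freely jointed chain.

The underlying mechanical model, a chain of rigid links, goes back to Kramers [15]. The tension in each link depends on all the other links. The mobility is therefore a full, configuration-dependent matrix, and the Langevin equation contains delicate drift terms [12, 18]. The large-scale dynamics has been studied by approximate and path-integral methods [5, 6, 7], and through jump models that transmit no tension [20]. To our knowledge, neither the Rouse model nor its nonlinear counterpart has been rigorously derived from the constrained Langevin dynamics.

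The closest rigorous results concern unconstrained chains. They include convergence of harmonic chains to a random string [9], and the hydrodynamic limit [11] and equilibrium fluctuations [23] of Ginzburg–Landau chains. Mobilities depending *locally* on the configuration are covered by Varadhan's non-gradient method [16, 22]. For rigid links, scaling limits of the equilibrium law are known [13].

Our starting point is the work of Alouges, Lefebvre-Lepot, Levillain and Moreau [1] on the deterministic planar $N$-link model. They show that its energy dissipation law bounds the contact forces in $L^2(0,T;H^1)$, uniformly in $N$, and deduce convergence to an elastic rod by compactness. We apply this idea to a chain with thermal noise and no elasticity. Entropy replaces the bending energy, and we attach a contact force to every function of the shape. Dissipation again makes this force vary slowly along the chain, which allows us to average out the individual links.

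We obtain the Rouse model for arbitrary drag coefficients (Theorem 2.1), the nonlinear equation for isotropic drag (Theorem 2.2), and the sharp relaxation time (Corollary 2.3). Two further ideas are borrowed. The current velocity used in Section 3 is Nelson's [19]. The approximation of a minimizer by independent block minimizers comes from subadditive homogenization [2, 10]. Variational bounds on polymer diffusivities go back to Fixman [8].

Section 2 presents the models and the results. Section 3 establishes the dissipation identities, and Section 4 contains the proofs. Section 5 discusses what remains open.

## 2. Problem formulation and main results

Throughout, $d\ge2$, the link length and $k_BT$ equal one, and $Q_T=[0,T]\times[0,1]$. We write $\mathbb S$ for the unit sphere of $\mathbb R^d$. Constants $C$ do not depend on $N$.

### 2.1 Continuous models

The Rouse model with drag $\gamma$ is
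$$\gamma\,\partial_tR=d\,\partial_s^2R+\sqrt{2\gamma}\,\xi,\qquad \partial_sR=0\ \text{ at }s=0,1,\tag{1}$$
where $\xi$ is an $\mathbb R^d$-valued space-time white noise. Its cosine modes are independent Ornstein–Uhlenbeck processes with rates $d\pi^2k^2/\gamma$, $k\ge0$.

For large deformations, set
$$\Lambda(p)=\frac{\int_{\mathbb S}\tau\,e^{p\cdot\tau}\,\mathrm d\tau}{\int_{\mathbb S}e^{p\cdot\tau}\,\mathrm d\tau}.$$
This is the gradient of a strictly convex function, so it is strictly monotone. For $d=3$, $|\Lambda(p)|=\coth|p|-1/|p|$. Given a drag $\zeta>0$ and a matrix $A$, we consider
$$\zeta(\partial_tX-AX)=\partial_sn,\qquad \partial_sX=\Lambda(n),\qquad n=0\ \text{ at }s=0,1,\tag{2}$$
with $X\in H^1(Q_T)$ and $n\in L^2(0,T;H^1_0(0,1))$.

### 2.2 $N$-link model

The chain has nodes $r_0,\dots,r_N\in\mathbb R^d$ and links $\tau_i=r_i-r_{i-1}\in\mathbb S$. Its *shape* is $\tau=(\tau_1,\dots,\tau_N)$. We extend $r$ affinely to $[0,N]$, denote its mean by $\bar r$, and put $P_i=I-\tau_i\otimes\tau_i$.

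A *field* is a map $w:[0,N]\to\mathbb R^d$ that is affine on each link and may jump at the nodes. Continuous fields are identified with their nodal values $w_i$. Such a field is *admissible* if $(w_i-w_{i-1})\cdot\tau_i=0$ for all $i$.

As in [1], resistive force theory gives the dissipation form
$$g(v,w)=\sum_{i=1}^N\int_{i-1}^iv\cdot\mathbf C(\tau_i)w\,\mathrm dx,\qquad \mathbf C(\tau)=c_\perp I+(c_\parallel-c_\perp)\tau\otimes\tau,$$
with $c_\parallel,c_\perp>0$. Replacing each integral by the trapezoidal rule gives the bead–rod chain. **All our statements cover both models.** In either case $\|w\|_g^2=g(w,w)$ is uniformly comparable to the sum, over the links, of the squared endpoint values of $w$.

Let $\Pi$ be the $g$-orthogonal projection onto admissible fields. For a function $G$ of the configuration, $\nabla G$ is the admissible field such that $g(\nabla G,w)=DG(w)$ for all admissible $w$. Let $\mu$ be the uniform probability on $\mathbb S^N$, with expectation $\mathbb E$.

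The *Brownian chain* is the diffusion with generator $L=\operatorname{div}\nabla$, where the divergence is taken with respect to $\mathrm dr_0\otimes\mu$. This is the overdamped Langevin dynamics with friction $g$ and freely jointed equilibrium. The shape is an autonomous elliptic diffusion on $\mathbb S^N$, reversible with respect to $\mu$. If $F\in C^\infty(\mathbb S^N)$ and $DG$ is translation invariant, then
$$\mathbb E[F\,LG]=-\mathbb E\,g(\nabla F,\nabla G).\tag{3}$$
We write $\partial_i$ for the spherical gradient in $\tau_i$.

### 2.3 Effective drag

An admissible field $v$ depending smoothly on the shape is *solenoidal* if $\mathbb E\,DF(v)=0$ for all $F\in C^\infty(\mathbb S^N)$. Taking for $F$ the components of $\tau_i$ shows that $\mathbb Ev_i$ does not depend on $i$. We call this vector the mean of $v$. By rotation invariance, the formula
$$N\gamma_N|e|^2=\inf\big\{\mathbb E\|v\|_g^2:\ v\text{ solenoidal with mean }e\big\}\tag{4}$$
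defines a number $\gamma_N$. The two classical pre-averaged values are
$$\gamma_-=d/\operatorname{tr}\mathbf C^{-1},\qquad\gamma_+=\operatorname{tr}\mathbf C/d.$$

### 2.4 Main results

**Theorem 2.1 (Rouse limit).** *The limit $\gamma=\lim\gamma_N$ exists. It equals $\zeta$ if $c_\parallel=c_\perp=\zeta$, and satisfies $\gamma_-<\gamma<\gamma_+$ otherwise.*

*Start the Brownian chain with $\tau\sim\mu$ and $\bar r=0$. Then*
$$R^N(t,s)=N^{-1/2}\,r(N^2t,Ns)$$
*converges in law in $C(Q_T;\mathbb R^d)$ to the solution of (1). The initial datum is independent of $\xi$. It is a Brownian path with covariance $sI/d$, translated so that its integral vanishes.*

We next place the chain in the ambient flow $x\mapsto N^{-2}Ax$ and accelerate time by $N^2$. The generator becomes $G\mapsto N^2LG+DG(\Pi(Ar))$, and the shape remains autonomous. Set $X^N(t,s)=(r(t,Ns)-\bar r(t))/N$.

**Theorem 2.2 (Large deformations).** *Let $c_\parallel=c_\perp=\zeta$. Assume that the initial shape has a density $f_0^N$ with $\int f_0^N\log f_0^N\,\mathrm d\mu\le CN$. Assume also that $X^N(0)$ converges in probability in $L^2(0,1)$ to a deterministic $X^0$.*

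*Then (2) has a unique solution with $X(0)=X^0$, and*
$$\sup_{t\le T}\ \mathrm E\,\|X^N(t)-X(t)\|_{L^2(0,1)}^2\longrightarrow0 .$$

The hypotheses hold, for instance, for independent links with densities proportional to $e^{p(i/N)\cdot\tau_i}$, where $p$ is continuous.

**Corollary 2.3 (Relaxation time).** *For all $c_\parallel,c_\perp>0$, the spectral gap $\lambda_N$ of the shape process generated by $L$ satisfies $N^2\lambda_N\to d\pi^2/\gamma$.*

## 3. Energy dissipation

We first associate contact forces with a function of the shape.

**Lemma 3.1 (Contact forces).** *Let $F\in C^\infty(\mathbb S^N)$. Let $z$ be a continuous field with $g(z,w)=DF(w)$ for all admissible $w$, for instance $z=\nabla F$. There are $n_1,\dots,n_N\in\mathbb R^d$ such that, with $n_0=n_{N+1}=0$ and $a_i=n_i-n_{i+1}$,*
$$g(z,w)=\sum_{i=0}^Na_i\cdot w_i=\sum_{i=1}^Nn_i\cdot(w_i-w_{i-1})\tag{5}$$
*for every continuous field $w$. Moreover,*
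$$\partial_iF=P_in_i,\qquad\sum_i|a_i|^2\le C\|z\|_g^2.\tag{6}$$

*Proof.* The first equality in (5) defines $a$, and equivalence of norms gives the bound in (6). Constant fields are admissible and are annihilated by $DF$, so $\sum a_i=0$. Put $n_i=\sum_{j\ge i}a_j$ and sum by parts. To identify $\partial_iF$, take $w_j=0$ for $j<i$ and $w_j=b\perp\tau_i$ for $j\ge i$. ∎

Consider now the setting of Theorem 2.2. Under the change of variable $x=Ns$ we have $g=\zeta N\langle\cdot,\cdot\rangle_N$, where $\langle\cdot,\cdot\rangle_N$ is the $L^2(0,1)$ product or its trapezoidal version. Let $f_t$ be the density of the shape, and $\mathbb E_t$ the corresponding expectation. Define the current velocity
$$V=\Pi(AX^N)-N\nabla\log f_t .$$

**Proposition 3.2 (Dissipation of entropy).** *Let $f_0$ be smooth and positive, and set $H(t)=\int f_t\log f_t\,\mathrm d\mu$. There is a contact force $n$, equal to $n_i$ on the $i$-th link, such that for all continuous fields $W$,*
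$$\zeta\langle V-AX^N,W\rangle_N=-\int_0^1n\cdot\partial_sW\,\mathrm ds,\qquad P_in_i=\partial_i\log f_t.\tag{7}$$
*Furthermore,*
$$\frac1N H'(t)+\zeta\,\mathbb E_t\|V\|_N^2=\zeta\,\mathbb E_t\langle AX^N,V\rangle_N,\tag{8}$$
*and*
$$\int_0^T\mathbb E_t\Big[\|V\|_N^2+N\sum_i|n_{i+1}-n_i|^2\Big]\mathrm dt\le C\Big(1+\frac{H(0)}N\Big).\tag{9}$$

*Proof.* The density $f_t$ is smooth and positive. By (3),
$$\frac{\mathrm d}{\mathrm dt}\mathbb E_tF=N\,\mathbb E_t\,DF(V)\qquad\text{for all }F\in C^\infty(\mathbb S^N).\tag{10}$$
Lemma 3.1 with $F=\log f_t$ and $z=(AX^N-V)/N$ gives (7). By (10),
$$H'=N\,\mathbb E_tD(\log f_t)(V)=\mathbb E_t\,g(AX^N-V,V),$$
which is (8). Since $H\ge0$ and $|X^N|\le1$, estimate (9) follows from (8) and (6). ∎

We return to general drag coefficients and study (4). For $e\in\mathbb R^d$, the function $L(e\cdot r_0)$ of the shape has mean zero. Hence there is a smooth $F_e^N$, linear in $e$, such that $h_e^N=e\cdot r_0+F_e^N(\tau)$ satisfies $Lh_e^N=0$.

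By (3), $\nabla h_e^N$ is solenoidal. For any solenoidal $v$ we have $\mathbb E\,g(\nabla h_e^N,v)=e\cdot\mathbb Ev_0$. Together with rotation invariance, this shows that the minimizer in (4) is
$$v_e^N=N\gamma_N\nabla h_e^N,\qquad\text{with}\quad\mathbb E\,g(v_e^N,v)=N\gamma_N\,e\cdot\mathbb Ev_0\quad\text{for all solenoidal }v.\tag{11}$$
For an interval $B$ of links, we write $g_B$, $h_e^B$ and $v_e^B$ for the objects attached to the free subchain $B$.

**Proposition 3.3 (Least dissipation).** *For every partition of the links into intervals $B$,*
$$\sum_B\mathbb E\|v_e^N-v_e^B\|_{g_B}^2=\Big(N\gamma_N-\sum_B|B|\gamma_{|B|}\Big)|e|^2.\tag{12}$$
*The sequence $\gamma_N$ converges to $\gamma=\sup_N\gamma_N$, and $\gamma_-\le\gamma_N\le\gamma_+$. If $c_\parallel\ne c_\perp$, then $\gamma_-<\gamma<\gamma_+$.*

*Proof.* The restriction of $\mathbb E[v_e^N\,|\,\tau_B]$ to $B$ is solenoidal for the subchain and has mean $e$. By (11), $\mathbb E\,g_B(v_e^B,v_e^N)=|B|\gamma_{|B|}|e|^2$. Expanding the squares gives (12).

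Thus $N\gamma_N$ is superadditive. The constant field $e$ gives $\gamma_N\le\gamma_+$, and Fekete's lemma gives the convergence.

**Lower bound.** Let $w=\gamma_-\mathbf C(\tau_i)^{-1}e$ on the $i$-th link. Then $\mathbb E\,g(v_e^N,w)=\mathbb E\|w\|_g^2=N\gamma_-|e|^2$, so
$$\mathbb E\|v_e^N-w\|_g^2=N(\gamma_N-\gamma_-)|e|^2.$$
If $c_\parallel\ne c_\perp$, the field $w$ is discontinuous with positive probability when $N=2$. Hence $\gamma\ge\gamma_2>\gamma_-$.

**Strict upper bound.** Let $|e|=1$, and take four links with $r_0$ fixed. With $w_{i-1/2}=(w_{i-1}+w_i)/2$, consider the one-form
$$\alpha(w)=g(e,w)=\sum_i\Big[c_\perp\,e\cdot w_{i-1/2}+(c_\parallel-c_\perp)(\tau_i\cdot e)(\tau_i\cdot w_{i-1/2})\Big].$$
At the shape $\tau_1=\tau_2=\tau_3=e$, $\tau_4=e'\perp e$, the map $\tau\mapsto\sum\tau_i$ is a submersion. Let $w$ move only node 1, and $w'$ only node 2, both with velocity $e'$. These fields are tangent to the fibre, and
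$$\mathrm d\alpha(w,w')=(c_\parallel-c_\perp)\sum_i(\tau_i\cdot e)(w_i\cdot w'_{i-1}-w_{i-1}\cdot w'_i)=c_\perp-c_\parallel\neq0.$$

Choose local coordinates in which $\partial_{x_1},\partial_{x_2}$ are tangent to the fibres and equal $w,w'$ at this shape. Let $\varrho$ be the density of $\mu$ in these coordinates, and let $\psi\ge0$ be a bump function with small support. The field
$$u=\varrho^{-1}\big((\partial_{x_2}\psi)\,\partial_{x_1}-(\partial_{x_1}\psi)\,\partial_{x_2}\big)$$
is solenoidal and fixes both ends. It satisfies $\mathbb E\,\alpha(u)=\int\psi\,\mathrm d\alpha(\partial_{x_1},\partial_{x_2})\,\mathrm dx\ne0$.

Concatenating copies of $e+\theta u$ along the chain gives
$$\gamma_{4k}\le\gamma_++\tfrac14\big(2\theta\,\mathbb E\,\alpha(u)+\theta^2\,\mathbb E\|u\|_g^2\big)\qquad\text{for all }k.$$
For a suitable $\theta$, the right-hand side is smaller than $\gamma_+$. ∎

## 4. Proofs

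### 4.1 Proof of Theorem 2.1

The assertions about $\gamma$ follow from Proposition 3.3. For $\varphi\in L^2(0,1;\mathbb R^d)$, regard $Y_\varphi=\int_0^1\varphi\cdot R^N\,\mathrm ds$ as a function of the configuration.

Fix a unit vector $e$ and a smooth scalar function $\chi$ with $\chi'(0)=\chi'(1)=0$. Put
$$\chi_i=\chi(i/N),\qquad\beta_i=\chi_i-\chi_{i-1}=O(1/N),\qquad v=v_e^N,\qquad u=v-e.$$
Let $\chi v$ be the continuous field with nodal values $\chi_iv_i$.

**Approximation by independent blocks.** Choose $\ell=\ell_N\to\infty$ so slowly that $\ell$, $\sup|F_e^m|$ and $\sup|v_e^m|$ are at most $N^{1/4}$ for $m\le2\ell$ and large $N$. Partition the links into intervals with $\ell\le|B|\le2\ell$.

Let $B(i)$ be the block containing link $i$, with $B(0)=B(1)$, and put $\tilde u_i=(v_e^{B(i)})_i-e$. This vector is centred and depends only on $\tau_{B(i)}$. By (12),
$$\sum_B\mathbb E\|v-v_e^B\|_{g_B}^2=o(N),\qquad\sum_i\mathbb E|u_i-\tilde u_i|^2=o(N).\tag{13}$$
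Also $\sum_i\mathbb E(|u_i|^2+|\tilde u_i|^2)\le CN$.

Set $\kappa=d/(d-1)$, so that $\kappa\,\mathbb EP_i=I$. We claim that
$$\max_j\ \mathbb E\Big|\sum_{1\le i\le j}\beta_iz_i\Big|^2=o(1)\tag{14}$$
for each of the three choices
$$z_i=u_i,\qquad z_i=\mathbb E[u_i\,|\,\tau_1,\dots,\tau_i],\qquad z_i=e-\kappa P_ie.$$
In the first two cases, (13) allows us to replace $u_i$ by $\tilde u_i$. In all three cases the summands are then centred and independent across blocks. The second moment is therefore $O(\ell/N)$, which proves the claim.

**The main estimate.** Write $\|\nabla F\|=(\mathbb E\|\nabla F\|_g^2)^{1/2}$. We prove that, uniformly in $F\in C^\infty(\mathbb S^N)$,
$$\mathbb E\,g(\nabla F,\chi v)=-d\,N^{-1/2}\,\mathbb E[F\,Y_{\chi''e}]+o(\sqrt N)\,\|\nabla F\|.\tag{15}$$

Let $n$ and $a$ be given by Lemma 3.1 with $z=\nabla F$. Since $n_i=\sum_{j\ge i}a_j$, for each choice of $z_i$ in (14) we have
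$$\mathbb E\sum_i\beta_i\,n_i\cdot z_i=\mathbb E\sum_ja_j\cdot\sum_{1\le i\le j}\beta_iz_i=o(\sqrt N)\|\nabla F\|.\tag{16}$$
By (5), the left-hand side of (15) equals $\sum\chi_i\,\mathbb E[a_i\cdot u_i]+\sum\beta_i\,\mathbb E[n_i\cdot e]$.

*The first sum.* For $1\le b\le N$, let $u^b=\mathbb E[u\,|\,\tau_1,\dots,\tau_b]$. Test the solenoidal field $u$ against $\mathbb E[F\,|\,\tau_1,\dots,\tau_b]$. Using (6), this gives
$$0=\mathbb E\sum_{i=1}^bn_i\cdot(u_i^b-u_{i-1}^b)=\sum_{i<b}\mathbb E[a_i\cdot u_i^b]+\mathbb E[n_b\cdot u_b^b].$$
Hence
$$\sum_{i<b}\mathbb E[a_i\cdot u_i]=-\mathbb E[n_b\cdot u_b^b]+\rho_b,\qquad\rho_b=\sum_{i<b}\mathbb E[a_i\cdot(u_i-u_i^b)].$$

If $i\le b-2\ell$, then $\tilde u_i$ depends only on $\tau_1,\dots,\tau_b$, so $\mathbb E|u_i-u_i^b|^2\le\mathbb E|u_i-\tilde u_i|^2$. For the other indices we use $\mathbb E|u_i-u_i^b|^2\le\mathbb E|u_i|^2$. It follows that
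$$\sum_b\sum_{i<b}\mathbb E|u_i-u_i^b|^2\le o(N^2)+C\ell N=o(N^2).$$
By Cauchy–Schwarz, $\sum_b|\beta_b\rho_b|=o(\sqrt N)\|\nabla F\|$.

Finally, $\sum_{i=0}^N\mathbb E[a_i\cdot u_i]=\mathbb E\,DF(u)=0$. Summation by parts and (16) then give
$$\sum_i\chi_i\,\mathbb E[a_i\cdot u_i]=\sum_b\beta_b\big(\mathbb E[n_b\cdot u_b^b]-\rho_b\big)=o(\sqrt N)\|\nabla F\|.$$

*The second sum.* By (16), we may replace $e$ by $\kappa P_ie$. Integration by parts on the sphere gives
$$\kappa\,\mathbb E[n_i\cdot P_ie]=\kappa\,\mathbb E[\partial_iF\cdot e]=d\,\mathbb E[F\,\tau_i\cdot e].$$
Moreover,
$$N^{1/2}\sum_i\beta_i\,\tau_i\cdot e=\int_0^1\chi'\,e\cdot\partial_sR^N\,\mathrm ds=-Y_{\chi''e}.$$
This proves (15).

**Corrected observables.** Let $\chi_B$ be the average of $\chi(\cdot/N)$ over $B$, and define
$$\tilde Y=N^{-3/2}\sum_B\chi_B|B|\,h_e^B.$$
Our choice of $\ell$ gives $\sup|\tilde Y-Y_{\chi e}|\le CN^{-1/4}$. By (11),
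$$\nabla\tilde Y=N^{-3/2}\,\Pi U,\qquad\text{where }U=\chi_B\,v_e^B/\gamma_{|B|}\text{ on }B.$$
By (13), $\mathbb E\|U-\chi v/\gamma\|_g^2=o(N)$.

Put $\rho=N^2L\tilde Y-(d/\gamma)Y_{\chi''e}$. From (3) and (15),
$$|\mathbb E[\rho F]|\le o(1)\,N\|\nabla F\|.$$
We use the following consequence of the spectral theorem [14]. For a stationary reversible process with Dirichlet form $\mathcal E$, the bound $|\mathbb E[\rho F]|\le\delta\,\mathcal E(F)^{1/2}$ for all $F$ implies $\mathrm E(\int_0^t\rho)^2\le2t\delta^2$.

After the time change, $\mathcal E(F)=N^2\|\nabla F\|^2$. Itô's formula therefore yields, for each $t$,
$$Y_{\chi e}(t)=Y_{\chi e}(0)+\frac d\gamma\int_0^tY_{\chi''e}\,\mathrm dt'+M^N(t)+o_{L^2}(1).\tag{17}$$
Here $M^N$ is a continuous martingale whose bracket has derivative $\frac2N\|\Pi U\|_g^2$.

**The bracket.** Define an admissible field $w$ by
$$w_0=\chi_0v_0,\qquad w_i-w_{i-1}=\chi_{i-1}(v_i-v_{i-1})+\kappa\beta_iP_ie.$$
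Then $\chi_jv_j-w_j=\sum_{1\le i\le j}\beta_i(u_i+e-\kappa P_ie)$. By (14), $\mathbb E\|\chi v-w\|_g^2=o(N)$, and consequently $\mathbb E\|U-\Pi U\|_g^2=o(N)$.

The quantity $\|U\|_g^2/N$ is a sum of independent nonnegative terms, each bounded by $CN^{-1/4}$. Its mean tends to $\|\chi\|_{L^2}^2/\gamma$, so it converges to this value in $L^2$.

The construction extends linearly to finite sums $\varphi=\sum\chi_ke_k$. By (11), the same argument shows that the bracket converges in $L^1$ to $2t\|\varphi\|_{L^2}^2/\gamma$. The martingale central limit theorem now applies. The martingales attached to finitely many orthonormal cosine modes converge to independent Brownian motions of variance $2t/\gamma$, independent of the initial data.

**Tightness.** At each time the links are independent and uniform. Hence, for $p\ge2$,
$$\mathrm E|R^N(t,s)-R^N(t,s')|^p\le C_p|s-s'|^{p/2}.$$
We also have the pointwise bound $N^2\|\nabla Y_\varphi\|_g^2\le C\|\varphi\|_{L^2}^2$.

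Increments of $Y_\varphi$ do not depend on the initial position. We may therefore take $r_0$ uniform modulo $\mathbb Z^d$, which makes the whole process stationary and reversible. By the Lyons–Zheng decomposition [17], an increment of $Y_\varphi$ is half the difference of a forward and a backward martingale increment. Both martingales have bracket rate $2N^2\|\nabla Y_\varphi\|_g^2$. Thus
$$\mathrm E|Y_\varphi(t)-Y_\varphi(t')|^p\le C_p\|\varphi\|_{L^2}^p|t-t'|^{p/2}.$$

Let $\varphi$ be an averaging kernel over an interval of length $|t-t'|^{1/2}\le1$ containing $s$. The two moment bounds give
$$\mathrm E|R^N(t,s)-R^N(t',s)|^p\le C_p|t-t'|^{p/4}.$$
Kolmogorov's criterion yields tightness. Donsker's theorem identifies the initial datum, and (17) shows that every limit solves (1) mode by mode. This determines its law. ∎

### 4.2 Proof of Theorem 2.2

Smoothing $f_0^N$ by the heat flow does not increase its entropy, and changes it arbitrarily little in $L^1$. We may thus assume that $f_0^N$ is smooth and positive.

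**Bounds and extraction.** Let $n^N\in H_0^1(0,1)$ be the affine interpolate of the values $n_i$ at the points $i/(N+1)$. It differs from the piecewise constant $n$ by at most $N^{-1/2}\|\partial_sn^N\|_{L^2}$. By (9),
$$\int_0^T\mathbb E_t\|n^N\|_{H^1}^2\,\mathrm dt\le C.$$

Let $\Theta^N(\mathrm ds,\mathrm d\tau)=\mathrm ds\,\delta_{\tau_{\lceil Ns\rceil}}(\mathrm d\tau)$. It belongs to the compact set $\mathcal K$ of measures $\Theta=\mathrm ds\,\Theta_s(\mathrm d\tau)$ on $[0,1]\times\mathbb S$, where each $\Theta_s$ is a probability. Each $\Theta$ determines a curve $X$ through
$$\partial_sX=\int\tau\,\Theta_s(\mathrm d\tau),\qquad\int_0^1X\,\mathrm ds=0.$$
This map is continuous and sends $\Theta^N$ to $X^N$.

Choose $t$ uniformly in $[0,T]$, and then the shape with density $f_t$. The laws of $(t,\Theta^N,n^N)$ are tight on $[0,T]\times\mathcal K\times C([0,1])$. Pass to a convergent subsequence, and denote the limiting expectation by $\mathbf E$. In the limit, $n\in H^1_0$ and $\mathbf E\|n\|_{H^1}^2<\infty$. Expectations of continuous functions with at most linear growth in $n$ converge.

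Taking $W$ constant in (7) gives $\int_0^1V\,\mathrm ds=0$. By (10), $\bar X^N=\mathbb E_tX^N$ satisfies $\partial_t\bar X^N=\mathbb E_tV$. Thus $\bar X^N$ is bounded in $H^1(Q_T)$ and is 1-Lipschitz in $s$. After a further extraction:

- $\bar X^N\to\bar X=\mathbf E[X\,|\,t]$ uniformly, and weakly in $H^1(Q_T)$;
- $\mathbb E_tn^N\rightharpoonup\bar n=\mathbf E[n\,|\,t]$ weakly in $L^2(0,T;H^1_0)$.

**Force balance.** Take the expectation of (7), with $W$ the interpolate of a smooth function. In the limit,
$$\zeta(\partial_t\bar X-A\bar X)=\partial_s\bar n,\qquad\bar X(0)=X^0.\tag{18}$$

**Constitutive law.** Let $\eta$ be a smooth tangent vector field on $\mathbb S$. Let $G$ be a smooth function of $t$ and of finitely many integrals of smooth functions against $\Theta^N$. Then $\partial_iG=O(1/N)$. Since $\partial_i\log f_t=P_in_i$, integration by parts in $\tau_i$ gives
$$\mathbb E_t\big[G\,(\operatorname{div}\eta(\tau_i)+\eta(\tau_i)\cdot n_i)\big]=O(1/N).$$
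Average over $i$ against a continuous weight $\chi$, and pass to the limit:
$$\mathbf E\Big[G\int\chi(s)\big(\operatorname{div}\eta(\tau)+\eta(\tau)\cdot n(s)\big)\,\mathrm d\Theta\Big]=0.$$

Put $\nu=\mathbf E[n\,|\,t,\Theta]$, and use countable dense families of test functions. Almost surely, for almost every $s$ and all $\eta$,
$$\int(\operatorname{div}\eta+\eta\cdot\nu(s))\,\mathrm d\Theta_s=0.$$
The measure $e^{-\nu(s)\cdot\tau}\Theta_s$ therefore annihilates all divergences, so it is a multiple of the uniform measure. Consequently,
$$\partial_sX=\Lambda(\nu).\tag{19}$$

**Concentration.** Set
$$\sigma_N(t)=\mathbb E_t\|X^N-\bar X^N\|_N^2,\qquad j_N(t)=\mathbb E_t\int_0^1n\cdot\partial_s(X^N-\bar X^N)\,\mathrm ds.$$
Using (10), and (7) with $W=X^N-\bar X^N$, we obtain $\sigma_N'\le2|A|\sigma_N-2j_N/\zeta$. Hence
$$e^{-2|A|t}\sigma_N(t)+\frac2\zeta\int_0^te^{-2|A|t'}j_N\,\mathrm dt'\le\sigma_N(0)\longrightarrow0.\tag{20}$$

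We can pass to the limit in the time integral. The term containing $X^N$ is, up to $o(1)$, the expectation of the continuous function $\int n^N(s)\cdot\tau\,\mathrm d\Theta^N$. In the term containing $\bar X^N$, we integrate by parts in $s$ and use the uniform convergence of $\bar X^N$.

Let $\nu'$ be a copy of $\nu$, conditionally independent given $t$. By (19), the limit of $j_N$ in (20) is
$$j(t)=\mathbf E\Big[\int_0^1\nu\cdot\partial_s(X-\bar X)\,\mathrm ds\,\Big|\,t\Big]=\frac12\,\mathbf E\Big[\int_0^1(\nu-\nu')\cdot(\Lambda(\nu)-\Lambda(\nu'))\,\mathrm ds\,\Big|\,t\Big]\ge0.$$
It follows from (20) that $\sigma_N(t)\to0$ and $j=0$ almost everywhere. The convergence of $\sigma_N$ is uniform, since $\sigma_N'$ is bounded in $L^2(0,T)$ by (9).

Strict monotonicity gives $\nu=\nu'$, so $\nu=\bar n$. By (18) and (19), $(\bar X,\bar n)$ solves (2).

**Uniqueness.** For two solutions of (2), monotonicity of $\Lambda$ gives
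$$\frac{\mathrm d}{\mathrm dt}\|X-X'\|_{L^2}^2\le2|A|\,\|X-X'\|_{L^2}^2.$$
The solution is therefore unique, and the whole sequence converges. ∎

### 4.3 Proof of Corollary 2.3

Let $Y$ be a component of the first nonconstant cosine mode. Then $\mathrm E[Y(0)Y(t)]\le e^{-N^2\lambda_Nt}\,\mathbb EY^2$. Theorem 2.1 and the moment bounds above give $\limsup N^2\lambda_N\le d\pi^2/\gamma$.

For the reverse inequality, let $F$ be a normalized eigenfunction for $\lambda_N$. We show that it is close to a polynomial in finitely many increments of $R^N$. In this subsection, norms of functions are taken in $L^2(\mu)$. Lemma 3.1 gives
$$\sum_i\|a_i\|^2\le C/N^2,\qquad\max_i\|n_i\|^2\le C/N.$$

**Bounding the degree.** Let $\mathbb E_i$ denote integration in $\tau_i$. Write the Hoeffding decomposition $F=\sum_{k\ge1}F_k$, where $F_k$ is the sum of the components involving exactly $k$ links. Poincaré's inequality on $\mathbb S$ and (6) yield
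$$\sum_kk\|F_k\|^2=\sum_i\|(1-\mathbb E_i)F\|^2\le\sum_i\|n_i\|^2\le C.$$
It is thus enough to approximate $F_k$ for each fixed $k$.

**Approximating the kernels.** Let $\mathfrak h$ be the direct sum of $N$ copies of the mean-zero subspace of $L^2(\mathbb S)$. Identify $F_k$ isometrically with a symmetric tensor $\hat F_k\in\mathfrak h^{\otimes k}$ that vanishes when two link indices coincide.

Divide the links into $J$ intervals of almost equal length, and let $j(i)$ be the interval containing $i$. Let $Q$ be the orthogonal projection of $\mathfrak h$ onto the families $(\tau\mapsto c_{j(i)}\cdot\tau)_i$, with $c_j\in\mathbb R^d$. Let $n^j$ be the contact force on the first link of the $j$-th interval. Then
$$\sum_i\|n_i-n^{j(i)}\|^2\le C/J^2.$$

Denote by $m^j$ the degree $k-1$ component of $n^j$. Denote by $S_i$ the projection onto degree $k-1$ in the variables other than $\tau_i$. The function $G_i=(1-\mathbb E_i)F_k$ satisfies $\partial_iG_i=P_iS_in_i$. For $j=j(i)$, Poincaré's inequality in $\tau_i$ gives
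$$\|G_i-\tau_i\cdot\mathbb E_im^j\|\le\|n_i-n^j\|+\|S_i(1-\mathbb E_i)n^j\|.$$
Each Hoeffding component of degree $k$ involves exactly $k$ links, so for every $j$,
$$\sum_i\Big(\|S_i(1-\mathbb E_i)n^j\|^2+\|(1-\mathbb E_i)m^j\|^2\Big)\le2k\|n^j\|^2\le Ck/N.$$

The slice of $\hat F_k$ with first index $i$ represents $G_i/\sqrt k$. The tensor with slices $\tau\cdot\hat m^{j(i)}/\sqrt k$ lies in the range of $Q\otimes I$. Comparing the two, we get
$$\|((I-Q)\otimes I)\hat F_k\|\le C/J+o(1).$$
By symmetry of $\hat F_k$,
$$\|\hat F_k-Q^{\otimes k}\hat F_k\|\le Ck/J+o(1).$$

The tensor $Q^{\otimes k}\hat F_k$ defines a multilinear sum over distinct links, with coefficients constant on the $J$ intervals. Apply inclusion–exclusion to coinciding indices. The sums $N^{-1}\sum\tau_i\otimes\tau_i$ over each interval converge to constants, and the normalized sums of higher tensor powers vanish. Hence the multilinear sum differs by $o(1)$ in $L^2$ from a polynomial in the $J$ increments of $R^N$. Its coefficients are bounded uniformly in $N$.

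**Conclusion.** Take a subsequence along which $N^2\lambda_N$ tends to its lower limit, and let $0<\varepsilon<1$. After a further extraction, there is a fixed polynomial $q$ in finitely many increments such that $\limsup\|F-q(R^N)\|\le\varepsilon$.

The shape process of (1) has spectral gap $d\pi^2/\gamma$. Theorem 2.1 and the moment bounds give
$$\lim e^{-N^2\lambda_Nt}=\lim\mathrm E[F(0)F(t)]\le\mathrm E[q(R(0))\,q(R(t))]+C\varepsilon\le e^{-d\pi^2t/\gamma}+C'\varepsilon.$$
Letting $\varepsilon\to0$ proves $\liminf N^2\lambda_N\ge d\pi^2/\gamma$. ∎

## 5. Discussion

For a freely jointed chain, the rigid constraints leave two traces at large scales. The first is the entropic law $\partial_sX=\Lambda(n)$. The second, present only for anisotropic drag, is the effective coefficient $\gamma$. The strict inequality $\gamma<\gamma_+$ comes from cyclic shape changes that exert a net thrust, which is the mechanism behind $N$-link swimming. Since $\Lambda(p)=p/d+O(|p|^3)$, the linearization of (2) with $A=0$ is the deterministic part of (1).

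Several questions remain open.

**Anisotropic drag far from equilibrium.** Theorem 2.2 requires $c_\parallel=c_\perp$. In general we expect a drag tensor depending on $\partial_sX$, defined by (4) under the tilted measures. Estimate (15) holds in $L^2(\mu)$, which is not enough for initial entropies of order $N$.

**Bending energy and metric weights.** We used the independence of the links under $\mu$. Torsional springs destroy this independence. So does the determinant weight that distinguishes Kramers' original equilibrium from the freely jointed one [12]. Neither case is covered here.

**Non-local interactions.** Identity (12) relies on the additivity of the dissipation over links. Long-range hydrodynamic interactions and excluded volume would require a different argument.

**Rates of convergence.** The homogenization error in (15) is governed by $\gamma-\gamma_\ell$. A quantitative bound on this difference, in the spirit of [2, 10], is the natural next step.
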